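\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T^2}
\def\eb{\varepsilon}
\def\Dt{\partial_t}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cW{\mathcal W}
\def\sP{\mathsf P}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ree}{Re}

\begin{document}
\title[Attractors for 2D damped Euler equations]{Infinite-dimensional attractors for 2D damped Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the global attractor of the damped and driven Euler equations on the two-dimensional torus has infinite topological, Hausdorff and fractal dimension for a generic time-independent force in $H^1$, and for a dense set of Lipschitz forces that are smooth outside one point. The Kolmogorov $\eb$-entropy of the attractor in the energy norm is always $o(\eb^{-2})$, and for these forces no better rate holds. A fixed generic force also attains, up to a factor that decays arbitrarily slowly, the known dimension bounds for the Euler--Bardina and Navier--Stokes approximations. In contrast, if the curl of the force is H\"older continuous, the attractor is bounded in $C^{1+s}$ for some $s>0$, however small the damping.
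\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous two-dimensional flow has finitely many degrees of freedom in the long run, in the sense that its global attractor has finite dimension \cite{BV}. This fact rests on the smoothing effect of viscosity. In many geophysical models the main dissipation is instead the Ekman friction, which acts equally on all scales and does not smooth. It still produces a compact attractor, and one would like to know whether this attractor is finite-dimensional.

The model in question is the damped Euler system
\begin{equation}\label{E}
\Dt u+(u,\nabla)u+\gamma u+\nabla p=g,\qquad \divv u=0,
\end{equation}
on $\T=\R^2/2\pi\mathbb Z^2$, with $\gamma>0$ and a time-independent force $g$. We also consider its regularizations
\begin{equation}\label{R}
(1-\alpha\Delta)(\Dt u+\gamma u)+(u,\nabla)u+\nabla p=\nu\Delta u+g,\qquad \divv u=0,
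\end{equation}
where $\alpha,\nu\ge0$. For $\nu=0$ this is the damped Euler--Bardina system, and for $\alpha=0$ it is the damped Navier--Stokes system. Let $\cH^s$ and $\cW^q$ be the spaces of divergence free fields with zero mean in $H^s$ and $W^{1,q}$, and let $\cH=\cH^0$. For $g\in\cH^1$ we denote the attractor of \eqref{R} by $\cA_{\alpha,\nu}(g)$, and we put $\cA(g)=\cA_{0,0}(g)$.

The attractor $\cA(g)$ was constructed by Ilyin \cite{I} in the weak topology of $\cH^1$. Compactness and attraction in the strong topology were obtained in \cite{CVZ,CIZ}. For the regularized systems one has
\begin{equation}\label{known}
\dim_F\cA_{\alpha,0}(g)\le C\frac{\|\curl g\|_{L^2}^2}{\alpha\gamma^4},\qquad
\dim_F\cA_{0,\nu}(g)\le C\frac{\|\curl g\|_{L^2}^2}{\nu\gamma^3},
\end{equation}
see \cite{IZ} and \cite{IMT}. Both bounds are attained in order on Kolmogorov flows, and Ilyin and Zelik \cite{IZ} suggested that $\cA(g)$ might be infinite-dimensional. However, the forces in those examples depend on $\alpha$ or $\nu$ and tend weakly to zero, so they say nothing about a fixed force. The finite-dimensionality of $\cA(g)$ is recorded as an open question by Ilyin, Kostianko and Zelik \cite{IKZ}. We answer it in the negative.

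Our starting point is that \eqref{E} is invariant under $u(x)\mapsto ru(x/r)$, with the same change of $g$. An unstable vortex therefore stays unstable when it is shrunk, while the $H^1$-norm of the force that sustains it tends to zero. We use the compactly supported version \cite{ABC} of Vishik's vortex \cite{V}. Arrays of well-separated Vishik vortices, called multi-vortices, were introduced by Kostianko, Ilyin, Stone and Zelik \cite{KISZ} to obtain sharp lower bounds for the Navier--Stokes equations. That is the closest earlier work.

Without viscosity, and with a fixed force, two further difficulties appear. First, the nonlinearity loses a derivative and uniqueness is not known in $\cH^1$, so the usual perturbation theory of unstable manifolds is unavailable. Unstable manifolds of smooth Euler equilibria were constructed by Lin and Zeng \cite{LZ}, but we need their dimension and entropy to survive rough perturbations of the force. We obtain this from Wa\.zewski's principle \cite{W} and a two-norm bootstrap of the kind used in \cite{BGS}. Second, sharp entropy bounds require perturbations of order one in the vorticity of all the vortices at once, uniformly in their number. We handle this by an inner--outer decomposition (compare \cite{ABC2}), using the momentum equation to control the far field.

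Let $\dim_T$ be the topological dimension. Recall that $\dim_T\le\dim_H\le\dim_F$, where $\dim_H$ and $\dim_F$ are the Hausdorff and fractal dimensions. Let $\mathbb H_\eb(X)$ be the natural logarithm of the least number of $\eb$-balls of $\cH$ that cover $X$. Throughout the paper we fix $\gamma>0$, $2\le q<\infty$, and an arbitrary positive function $\varphi$ with $\varphi(\eb)\to0$ as $\eb\to0$. Our main result is the following.

\begin{theorem}\label{T1}
For every $g\in\cH^1$ we have $\mathbb H_\eb(\cA(g))=o(\eb^{-2})$ as $\eb\to0$. For all $g$ in a dense $G_\delta$ subset of $\cW^q$,
\begin{equation}\label{main}
\dim_T\cA(g)=\infty,\qquad
\limsup_{\eb\to0}\frac{\mathbb H_\eb(\cA(g))}{\varphi(\eb)\,\eb^{-2}}=\infty .
\end{equation}
Moreover, \eqref{main} holds for a set of forces, dense in $\cW^q$, that are Lipschitz on $\T$ and $C^\infty$ outside one point.
\end{theorem}

A whole ball of $\cH^1$ has entropy of order $\eb^{-2}$. Thus, along a sequence of scales, the generic attractor is nearly as large as the absorbing ball. For Lipschitz forces the solutions on the attractor have bounded vorticity and are unique \cite{CVZ}, so the effect is not caused by non-uniqueness.

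The second result shows that a fixed force almost attains the bounds \eqref{known}.

\begin{theorem}\label{T2}
For all $g$ in a dense $G_\delta$ subset of $\cW^q$ we have $\dim_T\cA_{\alpha,\nu}(g)\to\infty$ as $\alpha+\nu\to0$, and
\[
\limsup_{\alpha\to0}\frac{\dim_T\cA_{\alpha,0}(g)}{\varphi(\alpha)\,\alpha^{-1}}
=\limsup_{\nu\to0}\frac{\dim_T\cA_{0,\nu}(g)}{\varphi(\nu)\,\nu^{-1}}=\infty .
\]
\end{theorem}

The third result shows that, on the H\"older scale, Lipschitz regularity of $g$ is the most that is compatible with the entropy growth in \eqref{main}.

\begin{theorem}\label{T3}
Let $g\in\cH^1$ and $\curl g\in C^\vartheta(\T)$, $0<\vartheta<1$. Then $\cA(g)$ is bounded in $C^{1+s}$ for some $s>0$. In particular, $\mathbb H_\eb(\cA(g))\le C\eb^{-2/(1+s)}$.
\end{theorem}

We do not decide whether the dimension can be infinite for a force that is smooth everywhere. We do show that for such forces it has no bound in terms of $\gamma$ and $\|g\|_{W^{1,\infty}}$, see Remark \ref{smooth}.

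Sections \ref{S2} and \ref{S3} collect the facts we need about attractors and linearized operators. The persistence of unstable sets is proved in Section \ref{S4}, and the multi-vortex is studied in Section \ref{S5}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S6}, \ref{S7} and \ref{S8}.

\section{Preliminaries}\label{S2}

We write $\omega=\curl u$ and $u=K\omega$, where $K=\nabla^\perp\Delta^{-1}$ is the Biot--Savart operator. For scalar functions with zero mean we set $\|w\|_s=\|(-\Delta)^{s/2}w\|_{L^2}$, and we take $\|u\|_{\cH^s}=\|\omega\|_{s-1}$. The disc with centre $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Let $\Pi$ be the Leray projector and $Q(u,v)=\Pi(u,\nabla)v$. Since $H^{1/2}\subset L^4$,
\begin{equation}\label{bil}
\|Q(u,v)\|_{\cH^{-1/2}}\le C\|u\|_{\cH^1}\|v\|_{\cH^1}.
\end{equation}
A field $u$ is an equilibrium of \eqref{E} for the force
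\[
G(u):=Q(u,u)+\gamma u .
\]

\begin{definition}
The kernel $\cK_{\alpha,\nu}(g)$ is the set of distributional solutions of \eqref{R} that belong to $L^\infty(\R,\cH^1)$. The attractor is its section $\cA_{\alpha,\nu}(g)=\cK_{\alpha,\nu}(g)|_{t=0}$, with the topology of $\cH$.
\end{definition}

This is the usual description of the global attractor \cite{BV,CIZ,IZ}. We use three standard facts.

(F1) If $\alpha>0$, then \eqref{R} is an ODE in $\cH^2$ with a smooth right-hand side. Its solutions are global, because $y=(\|\omega\|_0^2+\alpha\|\omega\|_1^2)^{1/2}$ satisfies $y'+\gamma y\le\|g\|_{\cH^1}$.

(F2) Let $u_k$ solve \eqref{R} on $(-T_k,\infty)$, where $T_k\to\infty$, with parameters $(\alpha_k,\nu_k,g_k)\to(\alpha,\nu,g)$ in $\R^2\times\cH^1$. If the $u_k$ are uniformly bounded in $\cH^1$, then a subsequence converges in $C_{loc}(\R,\cH)$ to an element of $\cK_{\alpha,\nu}(g)$. Indeed, $\Dt u_k$ is bounded in $\cH^{-1}$, so the Arzel\`a--Ascoli theorem applies.

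(F3) Let $u\in L^\infty_t\cH^1$ and $w,F\in L^\infty_tL^2$ satisfy $\Dt w+u\cdot\nabla w+\gamma w=F$ in distributions. Then $w\in C_tL^2$ and
$\frac12\frac d{dt}\|w\|_{L^2}^2+\gamma\|w\|_{L^2}^2=(F,w)$.
This follows from the DiPerna--Lions theory \cite{DL}, see also \cite{CIZ}.

These facts already give the upper bound in Theorem \ref{T1}. The compactness argument is the energy method of \cite{CVZ,CIZ}.

\begin{proposition}\label{upper}
For $g\in\cH^1$ the set $\cA(g)$ is compact in $\cH^1$, and $\mathbb H_\eb(\cA(g))=o(\eb^{-2})$.
\end{proposition}

\begin{proof}
By (F3), every $u\in\cK_{0,0}(g)$ satisfies $\|\omega(t)\|_0\le\gamma^{-1}\|g\|_{\cH^1}$ and
\[
\|\omega(0)\|_0^2=2\int_{-\infty}^0e^{2\gamma t}(\curl g,\omega(t))\,dt .
\]
Along a subsequence given by (F2), the vorticities converge weakly in $L^2$ for each $t$. By this identity their norms converge at $t=0$, which proves compactness.

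For any $\eta>0$, the set $\cA(g)$ is thus covered by finitely many $\eta$-balls of $\cH^1$. Each of them has $\eb$-entropy at most $C\eta^2\eb^{-2}$ in $\cH$, see \cite{ET}. Hence $\limsup_{\eb\to0}\eb^2\mathbb H_\eb(\cA(g))\le C\eta^2$.
\end{proof}

\section{Preliminaries II. Tame flows and the unstable vortex}\label{S3}

This section describes the equilibria near which we shall work.

\begin{definition}
A smooth field $u_*\in\cH$ is \emph{tame} if its flow $\Phi_t$ satisfies $\|D\Phi_t\|_{L^\infty}=e^{o(|t|)}$ as $|t|\to\infty$.
\end{definition}

Multiples of tame fields are tame, and so are finite sums of tame fields with disjoint supports. By induction in the variational equations, all higher derivatives of $\Phi_t$ also grow subexponentially. The vorticity equation linearized at $u_*$ has the generator
\[
\cL w=\cL_{u_*}w=-u_*\cdot\nabla w-Kw\cdot\nabla\omega_*-\gamma w .
\]
We consider it on functions with zero mean in $H^k$, $k\in\mathbb Z$.

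\begin{lemma}\label{spec}
Let $u_*$ be tame and $\beta>-\gamma$. The spectrum of $\cL$ in $\{\Ree\lambda\ge\beta\}$ consists of finitely many eigenvalues of finite multiplicity. Their generalized eigenfunctions are smooth, so they do not depend on $k$.

Suppose that no eigenvalue has real part $\beta$. Let $P$ be the spectral projector for $\{\Ree\lambda>\beta\}$ and let $E$ be its real range. Then there are $\kappa>0$ and a Euclidean structure on $E$ such that, for $t\ge0$ and $z\in E$,
\begin{equation}\label{dich}
\|e^{t\cL}(1-P)\|_{H^k\to H^k}\le C_ke^{(\beta-\kappa)t},\qquad
\langle\cL z,z\rangle\ge(\beta+\kappa)|z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The group $w\mapsto w\circ\Phi_{-t}$ grows subexponentially in $H^k$ for $k\ge0$, and by duality for $k<0$. The operator $w\mapsto Kw\cdot\nabla\omega_*$ gains one derivative and is therefore compact. Hence the essential growth bound of $e^{t\cL}$ is at most $-\gamma$. This gives the description of the spectrum and the first estimate \cite[Sections IV.2 and V.3]{EN}. The second estimate follows from the Jordan form. Finally, $(\lambda+\gamma+u_*\cdot\nabla)^{-1}$ is bounded in every $H^k$ when $\Ree\lambda>-\gamma$, so generalized eigenfunctions are smooth by bootstrapping.
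\end{proof}

We call $u_*$ \emph{hyperbolic} if $\cL$ has no eigenvalue on the imaginary axis. Its \emph{index} is then $\dim E$ for $\beta=0$. Since $\cL_{\sigma u_*}=\sigma(\cL_{u_*}+\gamma)-\gamma$, for a tame $u_*$ we have
\begin{equation}\label{hyp}
\sigma u_*\ \text{is hyperbolic for all but finitely many }\sigma\in[1/2,2].
\end{equation}

\begin{lemma}\label{dense}
The forces $G(u_0)$, where $u_0$ is tame and vanishes on some disc, are dense in $\cW^q$.
\end{lemma}

\begin{proof}
It suffices to approximate a smooth $g$. Equation \eqref{E} has a stationary solution $u$ with $\omega\in L^\infty$. It is a limit of viscous stationary solutions, which satisfy $\|\omega\|_{L^\infty}\le\gamma^{-1}\|\curl g\|_{L^\infty}$ by the maximum principle (compare \cite{BCT}). Denoting mollification by the subscript $\eta$, we have
\[
\curl G(u_\eta)=(\curl g)_\eta+\big[u\cdot\nabla\omega_\eta-(u\cdot\nabla\omega)_\eta\big]+(u_\eta-u)\cdot\nabla\omega_\eta .
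\]
Since $\nabla u,\omega\in L^{2q}$, the bracket tends to zero in $L^q$ by the commutator lemma \cite[Lemma II.1]{DL}. So does the last term, because $\|u_\eta-u\|_{L^{2q}}\le C\eta$ and $\eta\|\nabla\omega_\eta\|_{L^{2q}}\to0$. After a further $C^\infty$-small perturbation, we may thus assume that $g=G(\nabla^\perp\psi)$ with a smooth Morse function $\psi$.

Near each critical point choose coordinates $z$ in which $\psi=c+b(z)$, where $b=\pm z_1^2\pm z_2^2$. Replace $\psi$ there by $c+\chi(|z|/\eta)b(z)$. Here $\chi$ is smooth and nondecreasing, vanishes exactly on $[0,1]$, and equals $1$ on $[2,\infty)$. Let $u_0$ be the new velocity. Derivatives of order $j$ of $\chi b$ are $O(\eta^{2-j})$ for $|z|\le2\eta$. Hence $\curl G(u_0)$ stays bounded and differs from $\curl g$ only on a set of area $O(\eta^2)$. So $G(u_0)\to g$ in $\cW^q$ as $\eta\to0$.

We have $z\cdot\nabla(\chi b)=(|z|\chi'/\eta+2\chi)b$. At a critical point with $|z|>\eta$ this forces $b=0$ and then $\nabla b=0$, which is impossible. Therefore $u_0$ vanishes exactly on the sets $\{|z|\le\eta\}$, and $\nabla u_0=0$ there.

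Tameness now follows from a known argument (compare \cite{FV}). The exponential growth rate of $\|D\Phi_t\|_{L^\infty}$ is the supremum of the top Lyapunov exponents of the ergodic invariant measures \cite{S}. If such a measure is carried by $\{u_0=0\}$, then $D\Phi_t=I$ almost everywhere. Otherwise the identity $D\Phi_t(x)u_0(x)=u_0(\Phi_t(x))$ and recurrence show that one exponent is zero. The other is then zero too, since $\det D\Phi_t=1$. The same applies to negative times.
\end{proof}

We turn to the vortex. Let $L^2_m$ be the space of functions in $L^2(\R^2)$ invariant under rotation by $2\pi/m$, where $m\ge2$. For $W\in L^2_m$, let $KW$ be the unique $m$-fold symmetric divergence free field with curl $W$ and square integrable gradient. For compactly supported $W$, symmetric or not, $KW$ is the convolution of $W$ with $y^\perp/(2\pi|y|^2)$.

\begin{theorem}[{\cite{V}, \cite[Theorem 2.1 and Proposition 2.2]{ABC}}]\label{vishik}
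There are $m\ge2$ and a smooth field $V(y)=V_0(|y|)y^\perp$, compactly supported in $B_1$, such that the operator
\[
\cL_VW=-V\cdot\nabla W-KW\cdot\nabla\Omega-\gamma W,\qquad \Omega=\curl V,
\]
has an eigenvalue $\lambda_0$ with $\Ree\lambda_0>0$ in $L^2_m$. The map $W\mapsto KW\cdot\nabla\Omega$ is compact in $L^2_m$.
\end{theorem}

The cited statement has $\gamma=0$. The version above follows by dilating the vortex and multiplying it by a large multiple of $\gamma$. In particular, we may take $\|\nabla V\|_{L^\infty}\le C\gamma$ with an absolute constant $C$.

The eigenfunction vanishes outside $\supp V$, and the derivatives of the flow of $V$ grow polynomially. Hence Lemma \ref{spec} applies, with the same proof, to $\cL_V$ on $H^k$-functions supported in $\overline B_2$, $k\ge0$, and $\lambda_0$ is an eigenvalue there. We denote the corresponding projector and space by $P_V$ and $E_V$.

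\begin{lemma}\label{moments}
Every $z\in E_V$ is supported in $B_1$ and satisfies $\int z\,dy=0$, $\int yz\,dy=0$. In Lemma \ref{spec}, every $z\in E$ is supported in $\supp u_*$.
\end{lemma}

\begin{proof}
Since $\cL_V+\gamma$ is invertible on $E_V$, we can write $z=-\divv(VW+\Omega KW)$ with $W\in E_V$. This gives the support and the mean. Moreover, $V=K\Omega$ and the kernel of $K$ is odd, so
$\int yz\,dy=\int(WK\Omega+\Omega KW)\,dy=0$.
The support statement for $E$ is proved in the same way.
\end{proof}

\section{The persistence of unstable sets}\label{S4}

In this section we show that the instability of a tame hyperbolic equilibrium is inherited by the attractors of all nearby equations. We use the following form of Wa\.zewski's principle.

\begin{lemma}\label{shoot}
Let $D$ be a closed ball centred at $0$ in a finite-dimensional normed space $X$. Let $\zeta:[-T,0]\times D\to X$ be continuous, with $\zeta(-T,z)=z$. Let $\tau(z)$ be the first time at which $\zeta(t,z)\in\partial D$, and $\tau(z)=0$ if there is none. Assume that whenever $\tau(z)<0$, we have $\zeta(t,z)\notin D$ for all $t$ slightly larger than $\tau(z)$. Then for every continuous $h:D\to\operatorname{int}D$ there is $z$ with $\tau(z)=0$ and $\zeta(0,z)=h(z)$.
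\end{lemma}

\begin{proof}
The function $\tau$ is lower semicontinuous by definition and upper semicontinuous by the assumption. So $z\mapsto\zeta(\tau(z),z)$ is continuous, and it is the identity on $\partial D$. By the Brouwer degree, $\zeta(\tau(z),z)=h(z)$ for some $z$. This point is interior, so $\tau(z)=0$.
\end{proof}

For the rest of the section, $u_*$ is tame and hyperbolic, $g_*=G(u_*)$, and $P,E$ correspond to $\beta=0$. Constants may depend on $u_*$. The map $\sP u=P(\curl u-\omega_*)$ is continuous from $\cH$ to $E$.

\begin{lemma}\label{ancient}
There are $C_0,\rho_0>0$ with the following property. Let $0<\rho\le\rho_0$ and
\[
d:=\|g-g_*\|_{\cH^1}+\alpha^{1/4}+\nu<\rho^2 .
\]
Then for every continuous $h:\cH\to\{z\in E:|z|\le\rho/2\}$ there is $u\in\cK_{\alpha,\nu}(g)$ such that
\[
\sP u(0)=h(u(0)),\qquad \|u(t)-u_*\|_{\cH^1}\le C_0\rho\quad\text{for }t\le0 .
\]
\end{lemma}

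\begin{proof}
First let $\alpha>0$. Solve \eqref{R} with $u(-T)=u_*+Kz$, where $z\in E$ and $|z|\le\rho$. Put $v=u-u_*$, $w=\curl v$ and $J=(1-\alpha\Delta)^{-1}$. Then $\Dt w=\cL w+F$, where
\[
F=\curl\big[-Q(v,v)+g-g_*+(J-1)(g-Q(u,u))+\nu J\Delta u\big].
\]
The norm of $J-1:\cH^{-1/2}\to\cH^{-1}$ is at most $\alpha^{1/4}$. By \eqref{bil}, as long as $\|w\|_0\le1$,
\begin{equation}\label{F}
\|F\|_{-2}\le C(\|w\|_0^2+d).
\end{equation}
On any interval $[-T,t_1]$ on which $|Pw|\le\rho$ and $\|w\|_0\le1$, Duhamel's formula and \eqref{dich} give
\begin{equation}\label{weak}
\sup\|w\|_{-2}\le C\big(\rho+\sup\|w\|_0^2+d\big).
\end{equation}

To recover the lost derivatives, write the equation as
\begin{multline*}
(1-\alpha\Delta)(\Dt w+\gamma w)+u\cdot\nabla w-\nu\Delta w\\
=-v\cdot\nabla\omega_*+\curl(g-g_*)+(\nu+\alpha\gamma)\Delta\omega_*
\end{multline*}
and multiply it by $w$. For $y=(\|w\|_0^2+\alpha\|w\|_1^2)^{1/2}$, interpolation yields
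\[
y'+\gamma y\le C\|w\|_{-1}+Cd\le\tfrac\gamma2y+C\|w\|_{-2}+Cd .
\]
Since $E$ consists of smooth functions, $y(-T)\le C\rho$. Together with \eqref{weak}, this gives $\sup\|w\|_0\le C(\rho+\sup\|w\|_0^2)$. If $\rho_0$ is small, a continuity argument shows that $\|w\|_0\le C_0\rho$ as long as $|Pw|\le\rho$.

At the first time when $|Pw|=\rho$, \eqref{dich} and \eqref{F} imply
\[
\tfrac12\tfrac d{dt}|Pw|^2\ge\kappa\rho^2-C\rho^3>0 .
\]
We apply Lemma \ref{shoot} to $\zeta=Pw$ and the map $z\mapsto h(u(0))$. It gives a solution on $[-T,\infty)$ with $\sP u(0)=h(u(0))$ and $\|w\|_0\le C_0\rho$ on $[-T,0]$.

Now let $\alpha\ge0$. For large $k$, use this construction with $T=k$ and with $\alpha+1/k$ in place of $\alpha$. The solutions are uniformly bounded in $\cH^1$ by (F1). A limit given by (F2) has the required properties.
\end{proof}

\begin{definition}
The \emph{unstable set} $\cM(u_*)$ consists of the values $\bar u(0)$ of all solutions of \eqref{E} on $(-\infty,0]$ with force $g_*$ whose vorticity $\bar\omega$ is bounded in $W^{1,\infty}$ and tends to $\omega_*$ in $W^{1,\infty}$ as $t\to-\infty$.
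\end{definition}

\begin{proposition}\label{persist}
Let $u_*$ be tame and hyperbolic with index $n_*$.

1) If $\|g-g_*\|_{\cH^1}+\alpha+\nu$ is small enough, then $\dim_T\cA_{\alpha,\nu}(g)\ge n_*$.

2) For every point of $\cM(u_*)$, its distance in $\cH$ to $\cA(g)$ tends to zero as $g\to g_*$ in $\cH^1$.

3) The Hausdorff dimension of $\cM(u_*)$ in $\cH^1$ is at most $n_*$.
\end{proposition}

\begin{proof}
1) Let $f:\cA_{\alpha,\nu}(g)\to E$ be continuous with $|f-\sP|\le\rho_0/2$. Extend $h=\sP-f$ from the compact set $\cA_{\alpha,\nu}(g)$ to $\cH$, keeping the bound. By Lemma \ref{ancient}, $f$ has a zero. In other words, $0$ is a stable value of $\sP$ on the attractor. A map from a separable metric space of dimension less than $n_*$ into an $n_*$-cube has no stable values \cite[Theorem VI.1]{HW}. This proves 1).

For 2) and 3) we need a uniqueness estimate. Let $u,\bar u\in L^\infty((-\infty,0],\cH^1)$ solve \eqref{E} with force $g_*$, and let $j\in\mathbb N$. Assume that $\|\nabla\bar\omega(t)\|_{L^\infty}\le j$ for $t\le0$, and that for $t\le-j$
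\begin{equation}\label{close}
\|\omega-\omega_*\|_0,\ \|\bar\omega-\omega_*\|_0\le C_0\rho,\qquad
\|\nabla(\bar\omega-\omega_*)\|_{L^\infty}\le1 .
\end{equation}
We claim that if $\rho\le\rho_0$ is small, independently of $j$, then
\begin{equation}\label{uniq}
\|u(0)-\bar u(0)\|_{\cH^1}\le C_j|\sP u(-j)-\sP\bar u(-j)| .
\end{equation}
Indeed, $\theta=\omega-\bar\omega$ satisfies
\begin{equation}\label{theta}
\Dt\theta+u\cdot\nabla\theta+\gamma\theta=-K\theta\cdot\nabla\bar\omega .
\end{equation}
Take suprema over $t\le-j$. By (F3), $\sup\|\theta\|_0\le C\sup\|\theta\|_{-1}$, and interpolation improves this to $\sup\|\theta\|_0\le C\sup\|\theta\|_{-2}$. On the other hand, $\|\Dt\theta-\cL\theta\|_{-2}\le C\rho\|\theta\|_0$ by \eqref{bil} and \eqref{close}. Integrating $(1-P)\theta$ from $-\infty$, and $P\theta$ backward from $-j$, we get
\[
\sup\|\theta\|_{-2}\le C|P\theta(-j)|+C\rho\sup\|\theta\|_0 .
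\]
Thus $\|\theta(-j)\|_0\le C|P\theta(-j)|$ for small $\rho$. Gronwall's inequality for \eqref{theta} on $[-j,0]$ gives \eqref{uniq}. We fix such a $\rho$.

Every solution $\bar u$ in the definition of $\cM(u_*)$ satisfies the above conditions, and also $|\sP\bar u(-j)|\le\rho/2$, for large $j$. By \eqref{uniq}, $\cM(u_*)$ is a countable union of Lipschitz images of subsets of $E$. This proves 3).

To prove 2), fix such $\bar u$ and $j$, and let $g_k\to g_*$. Apply Lemma \ref{ancient} with the constant map $h=\sP\bar u(-j)$ and shift time. We obtain $u_k\in\cK_{0,0}(g_k)$ with $\sP u_k(-j)=\sP\bar u(-j)$ and $\|u_k-u_*\|_{\cH^1}\le C_0\rho$ for $t\le-j$. By \eqref{uniq}, every limit $u$ given by (F2) satisfies $u(0)=\bar u(0)$. Hence $u_k(0)\to\bar u(0)$ in $\cH$.
\end{proof}

\begin{remark}
For $\alpha=\nu=0$, the trajectories in Lemma \ref{ancient} are limits of Euler--Bardina solutions with the same force, started from bounded data at times tending to $-\infty$. So they belong to the two-dimensional analogue of the class used in \cite{IKZ} to define the limit attractor.
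\end{remark}

\section{The multi-vortex and its unstable set}\label{S5}

Let $u_0$ be tame and vanish on a disc, which we take to be $B_{4R}$ with $R<1/2$. Let $\Lambda\ge16$ and $r>0$ satisfy $\ell:=\Lambda r\le R/4$. Denote the points of $\ell\mathbb Z^2\cap B_R$ by $x_1,\dots,x_n$, and put
\begin{equation}\label{multi}
a(x)=\sum_{i=1}^nrV\Big(\frac{x-x_i}r\Big),\qquad u_*=u_0+a .
\end{equation}
In this section the constants $c,C$ depend only on $u_0,R,V,\gamma$. In particular, $c\ell^{-2}\le n\le C\ell^{-2}$.

The field $u_*$ is tame. The supports in \eqref{multi} are disjoint, and $(V,\nabla)V$ is the gradient of a compactly supported radial function. Hence
\begin{equation}\label{force}
G(u_*)=G(u_0)+\gamma a,\quad \|a\|_{\cW^q}\le C\Lambda^{-2/q},\quad \|\nabla a\|_{L^\infty}=\|\nabla V\|_{L^\infty}.
\end{equation}
The key point is that the vortices can be excited independently, with an amplitude that does not depend on $r$.

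\begin{proposition}\label{array}
There are $\Lambda_0,\sigma_0,c_0>0$ such that the following holds whenever $\Lambda\ge\Lambda_0$, $\Lambda r\le R/4$ and $|\sigma-1|\le\sigma_0$. The set $\cM(\sigma u_*)$ has Hausdorff dimension at least $n$ in $\cH^1$. It contains at least $e^{n/8}$ points whose mutual distances in $\cH$ are at least $c_0r/\Lambda$.
\end{proposition}

\begin{proof}
Choose $\beta\in(0,\Ree\lambda_0)$ so that neither $\cL_0:=\cL_{u_0}$ nor $\cL_V$ has an eigenvalue with real part $\beta$. Let $P_0,E_0$ be given by Lemma \ref{spec} for $\cL_0$. For $i\ge1$ put $\cL_i=\cL_V$, $P_i=P_V$ and $E_i=E_V\ne\{0\}$.

The substitution $u\mapsto\sigma^{-1}u(t/\sigma)$ replaces $\sigma u_*$ by $u_*$ and $\gamma$ by $\gamma/\sigma$. This shifts the operators $\cL_i$ by a small multiple of the identity, so \eqref{dich} holds with the same $\beta,P_i$ and with $\kappa/2$. All estimates below are uniform under this change, and we may take $\sigma=1$.

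\emph{Step 1. Decomposition.} Let $z_i\in E_i$ and $|z_i|\le\rho$ for $0\le i\le n$. Let $u=u_*+v$ be the smooth solution of \eqref{E} on $[-T,0]$ with force $G(u_*)$ for which $w=\curl v$ starts from
\[
w(-T,x)=e^{-\beta T}\Big[\frac r\Lambda z_0(x)+\sum_{i=1}^nz_i\Big(\frac{x-x_i}r\Big)\Big].
\]
By the classical two-dimensional theory, it exists and depends continuously on the $z_i$. Let $\omega_0=\curl u_0$ and $\omega_i=\Omega((x-x_i)/r)$. We split $w=\sum_{i=0}^nw_i$, where
\[
\Dt w_i+u\cdot\nabla w_i+\gamma w_i=-v\cdot\nabla\omega_i
\]
and $w_i(-T)$ is the term containing $z_i$. Each $w_i$ has zero mean. Set
\[
W_0=\frac\Lambda rw_0,\qquad W_i(t,y)=w_i(t,x_i+ry)\quad(i\ge1),\qquad \zeta_i=e^{-\beta t}P_iW_i,
\]
where for $i\ge1$ the projector acts on the restriction to $B_2$. Define
\[
M(t)=\sup_{-T\le s\le t}e^{-\beta s}\max_{0\le i\le n}\|W_i(s)\|_{C^1},\quad
Y(t)=\sup_{-T\le s\le t}\frac{\|v(s)\|_{L^\infty}}{re^{\beta s}} .
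\]

In Steps 2 and 3 we work on an interval $[-T,t_1]$ on which
\begin{equation}\label{boot}
\max_i|\zeta_i|\le\rho,\qquad M+Y\le\delta_0,
\end{equation}
with a small constant $\delta_0\le\min(1,\beta/2)$. Outside $\supp u_*$ a fluid particle has speed at most $\delta_0re^{\beta t}$, so it travels a total distance of at most $r/2$ there. By Lemma \ref{moments} it follows that
\begin{equation}\label{supp}
\supp w_i\subset\overline B_{3r/2}(x_i)\quad(i\ge1),\qquad w_0=0\ \text{ on }B_{3R}.
\end{equation}

\emph{Step 2. The interaction is weak.} Define $e_0$ and $e_i$, $i\ge1$, by
\[
\frac\Lambda rv=KW_0+e_0,\qquad \frac1rv(x_i+ry)=KW_i(y)+e_i(y).
\]
Here $K$ is taken on the torus in the first formula and on the plane in the second. We claim that, for large $\Lambda$,
\begin{equation}\label{inter}
\|e_0\|_{C^1(\T\setminus B_{2R})}+\max_{i\ge1}\|e_i\|_{C^1(B_3)}\le C\Lambda^{-1}Me^{\beta t},\qquad Y\le CM .
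\end{equation}

Let $k$ be the kernel of $K$ on $\T$. Near the origin it differs from the planar kernel by a smooth function, and $|\nabla^jk(x)|\le C|x|^{-1-j}$. For $i\ge1$, the zero mean of $w_i$ shows that $Kw_i=O(r^3Me^{\beta t})$ in $C^1(\T\setminus B_{2R})$. Since $nr^3\le Cr\Lambda^{-2}$, this gives the estimate of $e_0$, and also
\begin{equation}\label{out}
\|v\|_{C^1(\T\setminus B_{2R})}\le Cr\Lambda^{-1}Me^{\beta t}.
\end{equation}
In the same way, on $B_3$,
\begin{equation}\label{grad}
|\nabla e_i|\le C\Big(r+\sum_{j\ge1,\,j\ne i}\frac{r^3}{|x_i-x_j|^3}\Big)Me^{\beta t}\le C\Lambda^{-1}Me^{\beta t}.
\end{equation}

For $e_i$ itself, direct summation would lose a factor $\log n$, so we use the equation instead. Let $\chi\in C_0^\infty(B_{1/3})$ equal $1$ on $B_{1/4}$. Put $k^\flat=(1-\chi(x/\ell))k$ and $v^\flat=k^\flat*w$. Then $|\nabla^2k^\flat(x)|\le C(\ell+|x|)^{-3}$. By Lemma \ref{moments}, the mean and the first moments of $w_j(-T)$ vanish for $j\ge1$. Hence, at $t=-T$,
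\[
|v^\flat(x)|\le C\Big(\frac r\Lambda+\sum_{j\ge1}\frac{r^4}{(\ell+|x-x_j|)^3}\Big)Me^{\beta t}\le Cr\Lambda^{-1}Me^{\beta t}.
\]
Next, $\Dt w+\gamma w=-\curl\divv(S_0+S_1)$, where
\[
S_0=u_0\otimes v+v\otimes u_0,\qquad S_1=a\otimes v+v\otimes a+v\otimes v .
\]
The tensor $S_0$ vanishes on $B_{4R}$ and is controlled by \eqref{out}. Also $|S_1|\le Cr^2Ye^{\beta t}$ and $\|\nabla^2k^\flat\|_{L^1}\le C/\ell$. Convolving with $k^\flat$, we find that
$|\Dt v^\flat+\gamma v^\flat|\le Cr\Lambda^{-1}(M+Y)e^{\beta t}$ on $B_{2R}$. Integration in time gives
\begin{equation}\label{far}
|v^\flat|\le Cr\Lambda^{-1}(M+Y)e^{\beta t}\quad\text{on }B_{2R}.
\end{equation}

For $x\in B_{2R}$, the disc $B_{\ell/3}(x)$ misses $\supp w_0$ and meets at most one of the other supports. So $|v-v^\flat|\le CrMe^{\beta t}$ on $B_{2R}$. With \eqref{out} and \eqref{far}, this gives $Y\le CM+C\Lambda^{-1}Y$, and hence $Y\le CM$ for large $\Lambda$. Finally, $(v-v^\flat)(x_i)=(k*w_i)(x_i)$, so
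\[
e_i(0)=r^{-1}v^\flat(x_i)+O(rMe^{\beta t}).
\]
Together with \eqref{far} and \eqref{grad}, this proves \eqref{inter}. At $t=-T$ the argument does not use \eqref{boot}, and it shows that $M(-T)+Y(-T)\le C\rho$.

\emph{Step 3. Closing the estimates.} Put $U_0=u_0$, $v_0=v$, and $U_i=V$, $v_i=KW_i+e_i$ for $i\ge1$. By \eqref{supp}, for $0\le i\le n$,
\begin{equation}\label{Wi}
\Dt W_i+(U_i+v_i)\cdot\nabla W_i+\gamma W_i=-(KW_i+e_i)\cdot\nabla\curl U_i .
\end{equation}
We may cut $v_i$ off away from $\supp W_i$ without changing \eqref{Wi}. By \eqref{inter} and \eqref{out}, we then have $\|v_i\|_{C^1}\le CMe^{\beta t}\le C\delta_0$ everywhere.

Choose $t_0$ so that the flows of $u_0$ and $V$ at time $-t_0$ have Lipschitz constants at most $\frac12e^{\gamma t_0}$. If $\delta_0$ is small, the backward flow of $U_i+v_i$ over any interval of length $t_0$ has Lipschitz constant at most $e^{\gamma t_0}$. Over an interval of length $s$ its Lipschitz constant is therefore at most $Ce^{\gamma s}$. Integrating \eqref{Wi} along characteristics, we obtain
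\[
\|W_i(t)\|_{C^1}\le C\rho e^{-\beta T}+C\int_{-T}^t\big(\|KW_i(s)\|_{C^1}+\Lambda^{-1}M(s)e^{\beta s}\big)\,ds .
\]
By the Schauder estimate and interpolation, $\|KW_i\|_{C^1}\le\eta\|W_i\|_{C^1}+C_\eta\|W_i\|_{L^2}$ for every $\eta>0$. Taking $\eta$ small and $\Lambda$ large, we get
\begin{equation}\label{ML2}
M(t)\le C\rho+C\sup_{s\le t}e^{-\beta s}\max_i\|W_i(s)\|_{L^2}.
\end{equation}

Equation \eqref{Wi} also shows that
\begin{equation}\label{res}
\|\Dt W_i-\cL_iW_i\|_{L^2}\le C(\Lambda^{-1}+M)Me^{\beta t}.
\end{equation}
By \eqref{dich} in $L^2$ and \eqref{boot}, the supremum in \eqref{ML2} is at most $C\rho+C(\Lambda^{-1}+\delta_0)M$. For small $\delta_0$ and large $\Lambda$ we conclude that
\begin{equation}\label{final}
M+Y\le C\rho .
\end{equation}
Choose $\rho$ with $C\rho<\delta_0$. By continuity, \eqref{supp} and \eqref{final} hold as long as $\max_i|\zeta_i|\le\rho$. At the first time when some $|\zeta_i|$ equals $\rho$, \eqref{dich} and \eqref{res} give
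\[
\tfrac12\tfrac d{dt}|\zeta_i|^2\ge\kappa\rho^2-C(\Lambda^{-1}+\rho)\rho^2>0,
\]
provided that $\rho$ is small and $\Lambda\ge\Lambda_0$. We now fix $\rho$ and $\Lambda_0$. They do not depend on $r$ or $T$.

\emph{Step 4. Independent excitation.} Let $\xi_1,\dots,\xi_n\in E_V$ with $|\xi_i|\le\rho/2$. Apply Lemma \ref{shoot} in $\prod_{i=0}^nE_i$, with the maximum norm and the constant map $h=(0,\xi_1,\dots,\xi_n)$. We obtain a solution satisfying \eqref{supp} and \eqref{final} on $[-T,0]$, with $P_VW_i(0)=\xi_i$.

Let $T\to\infty$ with $r$ fixed. A subsequence converges to a solution on $(-\infty,0]$ with $\|w(t)\|_{W^{1,\infty}}\le C_re^{\beta t}$. Its value $u^\xi$ at $t=0$ belongs to $\cM(u_*)$. The functions $W_i^\xi(y)=\curl(u^\xi-u_*)(x_i+ry)$, $y\in B_2$, are supported in $\overline B_{3/2}$ and satisfy
\[
P_VW_i^\xi=\xi_i,\qquad \|\nabla W^\xi_i\|_{L^\infty}\le C\rho .
\]
Thus a Lipschitz map on $\cH^1$ sends $\cM(u_*)$ onto a set containing a ball of $E_V^n$. This proves the dimension bound.

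Now fix $z\in E_V$ with $|z|=\rho/2$ and consider $\xi,\xi'\in\{0,z\}^n$. If $\xi_i\ne\xi_i'$, then $\Theta=W_i^\xi-W_i^{\xi'}$ satisfies $\|\Theta\|_{L^2}\ge c\rho$. On $B_2$, $\Theta$ is the curl of $r^{-1}(u^\xi-u^{\xi'})(x_i+ry)$. Integration by parts therefore gives
\[
c\rho^2\le\|\Theta\|_{L^2}^2\le C\rho\,r^{-2}\|u^\xi-u^{\xi'}\|_{L^2(B_{2r}(x_i))}.
\]
By Hoeffding's inequality, a Hamming ball of radius $n/4$ contains at most $2^ne^{-n/8}$ words. So there are at least $e^{n/8}$ words, any two of which differ in at least $n/4$ places. The corresponding points $u^\xi$ are at mutual distances at least $c\rho r^2\sqrt n\ge c_0r/\Lambda$.
\end{proof}

\section{The dimension and entropy of the attractor}\label{S6}

We now combine the last two sections by a Baire category argument.

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound is Proposition \ref{upper}. For $N\in\mathbb N$, let $\mathcal U_N$ be the set of $g\in\cW^q$ for which there are $\delta>0$ and $\eb\in(0,1/N)$ such that
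\[
\dim_T\cA_{\alpha,\nu}(g')\ge N,\qquad \mathbb H_\eb(\cA(g'))\ge N\varphi(\eb)\eb^{-2}
\]
whenever $\|g'-g\|_{\cH^1}+\alpha+\nu<\delta$. This set is open. Every $g\in\bigcap_N\mathcal U_N$ satisfies \eqref{main}, and also
\begin{equation}\label{div}
\dim_T\cA_{\alpha,\nu}(g)\to\infty\quad\text{as }\alpha+\nu\to0 .
\end{equation}

We show that $\mathcal U_N$ is dense. By Lemma \ref{dense}, it suffices to approximate $G(u_0)$, where $u_0$ is tame and vanishes on a disc. Let $u_*$ be given by \eqref{multi}. By \eqref{force}, we can fix $\Lambda\ge\Lambda_0$ so that $G(u_*)$ is as close to $G(u_0)$ as we wish, for all small $r$. Put $\eb=c_0r/(4\Lambda)$. Since $n\ge c\Lambda^{-4}\eb^{-2}$, we can fix $r$ so small that
\[
\eb<1/N,\qquad n\ge N,\qquad n/8\ge N\varphi(\eb)\eb^{-2}.
\]
Finally, by \eqref{hyp}, we choose $\sigma$ as close to $1$ as we wish so that $\sigma u_*$ is hyperbolic.

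By Proposition \ref{array} and part 3) of Proposition \ref{persist}, the index of $\sigma u_*$ is at least $n$. Part 1) gives the required dimension bound near $G(\sigma u_*)$. Next, apply part 2) to the finitely many $4\eb$-separated points from Proposition \ref{array}. For all $g'$ near $G(\sigma u_*)$, the set $\cA(g')$ then contains at least $e^{n/8}$ points at mutual distances at least $3\eb$. Hence $\mathbb H_\eb(\cA(g'))\ge n/8$, and $G(\sigma u_*)\in\mathcal U_N$. By Baire's theorem, $\bigcap_N\mathcal U_N$ is a dense $G_\delta$ set.

It remains to construct the Lipschitz forces. Take $u_0$ as above. Inside the disc on which it vanishes, choose disjoint closed discs $D_1,D_2,\dots$ converging to a point $x_*$ that lies in none of them. Starting from $u^0=u_0$, repeat the construction to obtain tame fields
\[
u^N=\sigma_N(u^{N-1}+a_N),\qquad G(u^N)\in\mathcal U_N,
\]
where $a_N$ is a multi-vortex in $D_N$ and $|\sigma_N-1|\le4^{-N}$. This is possible because $u^{N-1}$ vanishes on $D_N$. The same vortex $V$ is used at every step.

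Let $\delta_0>0$ be arbitrary. After step $N$, choose $\delta_N>0$ so that the closed $\delta_N$-ball of $\cW^q$ about $G(u^N)$ lies in $\mathcal U_N$. At each step we can arrange that
\[
\|G(u^N)-G(u^{N-1})\|_{\cW^q}\le2^{-N}\min(\delta_0,\dots,\delta_{N-1}).
\]
Then $g=\lim G(u^N)$ belongs to every $\mathcal U_N$ and lies within $\delta_0$ of $G(u_0)$. Explicitly,
\[
g=G(s_1u_0)+\gamma\sum_{N\ge1}s_Na_N,\qquad s_N=\prod_{j\ge N}\sigma_j\in[1/2,2].
\]
The $a_N$ have disjoint supports and, by \eqref{force}, uniformly bounded gradients. So $g$ is Lipschitz, and it is smooth outside $x_*$.
\end{proof}

\begin{remark}\label{smooth}
Taking $u_0=0$ gives forces that satisfy \eqref{main}, are arbitrarily small in $\cW^q$, and obey $\|\nabla g\|_{L^\infty}\le C\gamma^2$ with an absolute constant $C$. The forces $G(u^N)$ are $C^\infty$ and obey the same bound, while their attractors have dimension at least $N$.
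\end{remark}

\section{The regularized equations with a fixed force}\label{S7}

In view of \eqref{div}, only the two rates in Theorem \ref{T2} remain to be proved. We treat them together, writing $(\alpha,\nu)=(\mu,0)$ or $(0,\mu)$. As in \cite{KISZ}, we count the unstable eigenvalues of a multi-vortex, which here is placed inside the flow $u_0$. For $\Ree\lambda\ge0$ put
\[
D_\mu(\lambda)=(\lambda+\gamma)(1-\alpha\Delta)-\nu\Delta,\qquad Q_uv=\Pi\divv(u\otimes v+v\otimes u).
\]
The generator $L_u$ of \eqref{R} linearized at $u$ is given by
$(1-\alpha\Delta)(\lambda-L_u)=D_\mu(\lambda)+Q_u$.
For $\mu>0$ its spectrum in $\{\Ree\lambda\ge0\}$ is discrete.

Let $u_0$ be as in Section \ref{S5}. After multiplying $V$ by a number in $[1,2]$, we may assume that $\lambda_0$ is not an eigenvalue of $\cL_{u_0}$.

\begin{proposition}\label{count}
There are $\eta\in(0,1)$ and $\Lambda_1$ such that the following holds for $\Lambda\ge\Lambda_1$, all small $r$, and $\mu=\eta r^2$. The operator $L_{u_*}$, with $u_*$ from \eqref{multi}, has at least $n$ eigenvalues in $\{\Ree\lambda>0\}$, counted with algebraic multiplicity.
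\end{proposition}

\begin{proof}
\emph{Step 1. The limit $\mu\to0$.} Let $U$ be either $u_0$ or $V$. We work with $L^2$-functions of zero mean on $\T$ in the first case, and in $L^2_m$ in the second. The operator $R_\mu(\lambda)=(D_\mu(\lambda)+U\cdot\nabla)^{-1}$ has norm at most $1/\gamma$. Since $R_0(\lambda)$ preserves $H^2$, we have
\[
(R_\mu-R_0)f=-R_\mu(D_\mu-D_0)R_0f=O(\mu)\quad\text{for }f\in H^2 .
\]
So $R_\mu\to R_0$ strongly. The map $w\mapsto Kw\cdot\nabla\curl U$ is compact. Hence the operators
\[
A_\mu(\lambda)w=w+R_\mu(\lambda)(Kw\cdot\nabla\curl U)
\]
converge in norm to $A_0(\lambda)$, locally uniformly in $\lambda$. Note that $A_0(\lambda)$ fails to be invertible exactly at the eigenvalues of $\cL_U$.

Choose a small closed disc $O\subset\{\Ree\lambda>0\}$ centred at $\lambda_0$. The case $U=u_0$ shows that $\mathcal D(\lambda):=D_\mu(\lambda)+Q_{u_0}$ has an inverse bounded on $\cH^1$, uniformly for $\lambda\in O$ and small $\mu>0$. By ellipticity, $\mathcal D(\lambda)$ is also an isomorphism from $\cH^1$ to $\cH^{-1}$.

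For $U=V$, the inverses $A_\mu(\lambda)^{-1}$ are uniformly bounded on $\partial O$. If they existed throughout $O$ for a sequence $\mu\to0$, the maximum principle would make $A_0(\lambda_0)$ invertible. So we can fix a small $\eta>0$, a point $\lambda_1\in\operatorname{int}O$ and $w\ne0$ with $A_\eta(\lambda_1)w=0$. Then $v=Kw$ satisfies $v=-D_\eta(\lambda_1)^{-1}Q_Vv$, because both sides are symmetric and divergence free, have square integrable gradients, and have the same curl. In particular, $v\ne0$ on $B_1$.

Consider the compact analytic family
\[
T_V(\lambda)v=\big(D_\eta(\lambda)^{-1}Q_Vv\big)\big|_{B_1}\quad\text{on }L^2(B_1,\mathbb C^2).
\]
It tends to zero in norm as $\lambda\to+\infty$. By the analytic Fredholm theorem, $(1+T_V)^{-1}$ is meromorphic, and it has a pole at $\lambda_1$. Choose a small circle $\Gamma\subset O$ about $\lambda_1$, free of poles, and an integer $j\ge0$ such that
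\[
Z_V=\oint_\Gamma(\lambda-\lambda_1)^j(1+T_V(\lambda))^{-1}d\lambda\ne0 .
\]

\emph{Step 2. The array.} Let $\mu=\eta r^2$ and let $\iota$ be the restriction to $\bigcup_iB_r(x_i)$. By rescaling, we identify the $L^2$-fields on this union with the orthogonal sum of $n$ copies of $L^2(B_1,\mathbb C^2)$. On this space consider
\[
T(\lambda)=\iota\mathcal D^{-1}Q_a=\iota D_\mu^{-1}Q_a-\iota\mathcal D^{-1}Q_{u_0}D_\mu^{-1}Q_a,\qquad\lambda\in\Gamma .
\]
On the plane, derivatives of order $l$ of the symbol of $D_\eta(\lambda)^{-1}\Pi\divv$ are $O(|\xi|^{1-l}(1+|\xi|)^{-2})$. Its kernel $k_\lambda$ is therefore integrable, and $|\nabla^lk_\lambda(y)|\le C_l|y|^{-3-l}$. The kernel of $D_\mu(\lambda)^{-1}\Pi\divv$ on $\T$ is the periodization of $r^{-3}k_\lambda(x/r)$.

It follows that the diagonal blocks of $\iota D_\mu^{-1}Q_a$ equal $T_V+O(r^3)$, and that the block $(i,i')$ with $i\ne i'$ has norm at most $Cr^3|x_i-x_{i'}|^{-3}$. Moreover, since $|a|\le Cr$, the field $D_\mu^{-1}Q_av$ is $O(r\|v\|_{L^2})$ in $C^2$ near $\supp u_0$. So the second term of $T$ has norm $O(r)$. By Schur's test,
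\[
\Big\|T(\lambda)-\bigoplus_{i=1}^nT_V(\lambda)\Big\|\le C(\Lambda^{-3}+r),\qquad\lambda\in\Gamma .
\]
For large $\Lambda$ and small $r$, the operator $1+T$ is thus invertible on $\Gamma$, and
$Z=\oint_\Gamma(\lambda-\lambda_1)^j(1+T)^{-1}d\lambda$
is close in norm to $\bigoplus Z_V$. The latter is bounded below on an $n$-dimensional subspace by a constant independent of $n$. Hence $Z$ has rank at least $n$.

Since $1+T$ is invertible on $\Gamma$, the operator $L_{u_*}$ has no eigenvalue there, and
\[
(1+T)^{-1}=1-\iota(\mathcal D+Q_a)^{-1}Q_a=1-\iota(\lambda-L_{u_*})^{-1}(1-\alpha\Delta)^{-1}Q_a .
\]
So the rank of $Z$ is at most the number of eigenvalues of $L_{u_*}$ inside $\Gamma$, counted with multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For each of the two families, let $\mathcal V_N$ be the set of $g\in\cW^q$ for which there is $\mu\in(0,1/N)$ such that $\dim_T\cA_{\alpha,\nu}(g')\ge N\varphi(\mu)/\mu$ for all $g'$ near $g$. This set is open. By Baire's theorem, \eqref{div} and Lemma \ref{dense}, it suffices to approximate $G(u_0)$ by elements of $\mathcal V_N$.

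The field $u_*$ is an equilibrium of \eqref{R} for the force $G(u_*)-(\alpha\gamma+\nu)\Delta u_*$. When $\mu=\eta r^2$, this force lies within $C(\Lambda^{-2/q}+r^2)$ of $G(u_0)$ in $\cW^q$. Fix $\Lambda$ large. Since $n\ge c\eta\Lambda^{-2}\mu^{-1}$, we can then fix $r$ so small that $\mu<1/N$ and $n\ge N\varphi(\mu)/\mu$.

The eigenvalues from Proposition \ref{count} persist if $u_*$ is replaced by $\sigma u_*$ with $\sigma$ near $1$. Since $D_\mu(0)^{-1}Q_{u_*}$ is compact, we can choose such a $\sigma$ for which $0$ is not an eigenvalue of $L_{\sigma u_*}$. Let $g$ be the force corresponding to $\sigma u_*$. By the implicit function theorem, every $g'$ near $g$ has an equilibrium with at least $n$ unstable eigenvalues. For $\mu>0$ the solution semigroup is smooth, and such an equilibrium has a local unstable manifold of dimension at least $n$, which lies in the attractor \cite{BV}. Hence $g\in\mathcal V_N$.
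\end{proof}

\section{The case of more regular forces}\label{S8}

We finish with Theorem \ref{T3}. For general bounded vorticity, particles may approach each other at a double exponential rate, so the damping alone does not give a H\"older bound. We follow the whole modulus of continuity of the vorticity, in the spirit of \cite{KNV}, and use the fact that it also controls the strain at each scale.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f=\curl g$, $M=\gamma^{-1}\|f\|_{C^\vartheta}$ and $u\in\cK_{0,0}(g)$. Since $\omega$ is a renormalized solution \cite{DL}, we have $|\omega|\le M$ (see also \cite{CVZ}). So $u$ is log-Lipschitz, and
\begin{equation}\label{rep}
\omega(t,x)=\int_0^\infty e^{-\gamma t'}f(X(t-t'))\,dt',
\end{equation}
where $X$ is the particle path with $X(t)=x$. Let
\[
\varpi(\rho)=\sup\{|\omega(t,x)-\omega(t,y)|:\ t\in\R,\ |x-y|\le\rho\}.
\]
By \eqref{rep}, this is a continuous subadditive modulus. The Littlewood--Paley blocks of $u$ therefore satisfy $\|\nabla\Delta_ju\|_{L^\infty}\le C\varpi(2^{-j})$ and $\|\Delta_ju\|_{L^\infty}\le C2^{-j}M$. Summing over $j$, we find an absolute constant $C_1$ such that
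\begin{equation}\label{strain}
|u(t,x)-u(t,y)|\le S(l)\,|x-y|\quad\text{if }|x-y|=e^{-l}\le1,
\end{equation}
where
\[
S(l)=S_0+C_1\int_0^l\varpi(e^{-l'})\,dl',\qquad S_0=C_1M+2\gamma/\vartheta .
\]

Define $L(\tau)$ by $L'=S(L)$, $L(0)=0$. It exists for all $\tau\ge0$, and $L(\tau)\ge2\gamma\tau/\vartheta$. Consider two particles at distance at most $e^{-L(\tau)}$ at time $t$. By \eqref{strain} and comparison, their distance at time $t-t'$ is at most $e^{-L(\tau-t')}$ for $0\le t'\le\tau$. Thus \eqref{rep} gives
\begin{equation}\label{mod}
\varpi(e^{-L(\tau)})\le\gamma M\int_0^\tau e^{-\gamma t'}e^{-2\gamma(\tau-t')}\,dt'+2Me^{-\gamma\tau}\le3Me^{-\gamma\tau}.
\end{equation}
Consequently,
\[
\frac d{d\tau}S(L(\tau))=C_1\varpi(e^{-L(\tau)})\,S(L(\tau))\le3C_1Me^{-\gamma\tau}S(L(\tau)),
\]
and so $S\le S_*:=S_0e^{3C_1M/\gamma}$. Then $L(\tau)\le S_*\tau$, and \eqref{mod} yields $\varpi(\rho)\le3M\rho^s$ for $\rho\le1$, with $s=\gamma/S_*$. By the Schauder estimate, $\cA(g)$ is bounded in $C^{1+s}$. The entropy bound is the standard one for a ball of $C^{1+s}(\T)$, see \cite{ET}.
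\end{proof}

\end{document}
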